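\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage[letterpaper]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue, linkcolor=blue}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}

\newcommand{\Log}{\mathrm{Log}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\Up}{\mathrm{Up}}
\newcommand{\Dn}{\mathrm{Dn}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bG}{\mathbb{G}}
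\newcommand{\bB}{\mathbb{B}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\fin}{\hfill$\triangleleft$}

\begin{document}

\title{Degrees of Incompleteness for Possibility Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holliday \citeyearpar{Hol25} showed that continuum many Kripke-incomplete normal modal logics are complete for full possibility frames, and he asked how these logics are distributed among the Kripke-complete ones. We give a complete answer. If a consistent unimodal logic is a union-splitting, then no other logic has the same Kripke frames. In every other case, continuum many logics of full possibility frames have exactly its Kripke frames. The same dichotomy holds, for any finite number of modalities, for every pair $\cX\subsetneq\cY$ among the eleven classes of algebras obtained by combining completeness, atomicity, complete additivity, existence of conjugates, and representability by a Humberstone frame. It follows that Humberstone's original frames lie strictly between Kripke frames and full possibility frames, and that a formula can be first-order definable over Kripke frames without being so over full possibility frames. Finally, using a Cohen real, we show that possibility frames also go beyond Kripke frames for extensions of $\mathbf{GL}$ and $\mathbf{Grz}$, and that continuum many Kripke-incomplete superintuitionistic logics are complete for complete bi-Heyting algebras.
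\end{abstract}

\noindent\textbf{Keywords:} modal logic, possibility semantics, Boolean algebras with operators, Blok dichotomy, Kripke-frame incompleteness, bi-Heyting algebras

\medskip
\noindent\textbf{MSC:} 03B45, 03B55, 03G05

\tableofcontents

\section{Introduction}\label{intro}

In \textit{possibility semantics} \citep{Hum81,Hol25}, modal formulas are evaluated at partial states ordered by refinement. The counterparts of Kripke frames are the \textit{full possibility frames}. Whereas Kripke frames represent the Boolean algebras with operators (BAOs) that are complete ($\mathcal{C}$), atomic ($\mathcal{A}$), and completely additive ($\mathcal{V}$), full possibility frames represent all $\mathcal{CV}$-BAOs. Building on \citealt{Lit05}, Holliday \citeyearpar[\S~2.5, \S~7.1]{Hol25} proved that giving up atoms is a large gain: there are continuum many full possibility frames whose unimodal logics are distinct and Kripke incomplete.

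That theorem counts the new logics but says little about where they are. To locate them, Holliday proposed, following a suggestion of Litak, to study the \textit{degree of Kripke-incompleteness of $\bL$ relative to full possibility frames}. This is the number of logics that are complete for full possibility frames and have the same Kripke frames as $\bL$. He computed it for a polymodal logic with no Kripke frames at all. The general question is Problem~2 of \citealt[\S~8.2]{Hol25}.

We determine the relative degree of every logic. The unrelativized degree of a consistent unimodal logic is $1$ if the logic is a union-splitting and $2^{\aleph_0}$ otherwise \citep{Blok78}. We show that the relative degree always equals this upper bound. Thus, wherever Kripke frames fail to tell two logics apart, full possibility frames tell apart continuum many. For instance, continuum many logics of full possibility frames have the same Kripke frames as $\mathbf{S5}$, and likewise for $\mathbf{T}$, $\mathbf{K4}$, $\mathbf{GL}$, and the logic of one reflexive point.

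Our main result, Theorem \ref{Main}, proves this for every pair of levels in the hierarchy
\begin{equation}\label{Chain}
\begin{array}{ccccccccccc}
\mathcal{CAV}&\subsetneq&\mathcal{H}&\subsetneq&\mathcal{CV}&\subsetneq&\mathcal{T}&\subsetneq&\mathcal{V}&\subsetneq&\mathcal{ALG}\\[2pt]
\mathsf{K}&&\mathsf{H}&&\mathsf{FP}&&\mbox{\textsf{f-PR}}&&\mathsf{PR}&&\mathsf{P}.
\end{array}
\end{equation}
The bottom row lists Kripke frames, Humberstone's frames, and the full, functional principal, principal, and arbitrary possibility frames. The top row lists the matching classes of BAOs. The theorem also covers $\mathcal{C}$, $\mathcal{A}$, $\mathcal{CA}$, $\mathcal{AV}$, and $\mathcal{AT}$. The earlier extensions of Blok's theorem, reviewed in \S~\ref{Related}, vary the smaller class and leave the competing logics unrestricted. Here those logics must be complete for any prescribed larger class. Besides Problem~2, this settles the part of Holliday's Problem~5 about degrees. It also settles his Problem~6, on the strength of Humberstone frames, and Problem~7, on first-order correspondence.

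In \S~\ref{Classes}, we identify the algebras of Humberstone frames and introduce two constructions that preserve all of our classes. In \S~\ref{Separating}, we give five small algebras whose quasi-identities separate the classes. In \S~\ref{Dichotomy}, we hide any one of these algebras behind a finite countermodel, so that it can be recovered by terms from any refutation of the given logic. This yields the dichotomy.

The construction of \S~\ref{Dichotomy} depends on non-transitive accessibility, so one may ask whether possibilities add anything for transitive logics. In \S~\ref{Transitive}, we show that they do, for extensions of $\mathbf{GL}$, $\mathbf{Grz}$, and intuitionistic logic (Theorem \ref{TransMain}). These examples rest on genericity rather than on a term that splits propositions, so they also answer Holliday's Problem~1. We do not classify degrees within the lattices of transitive logics. This and other questions are left open in \S~\ref{Conclusion}.

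\subsection{Languages and Logics}

We have countably many propositional variables and a finite set $I$ of modal indices with a distinguished member $0$. (For infinite $I$, see Remark \ref{Infinite}.) A \textit{logic} is a normal modal logic, except where we say `superintuitionistic'. We abbreviate
\[\Diamond\varphi:=\Diamond_0\varphi,\qquad \Diamond_*\varphi:=\bigvee_{i\in I}\Diamond_i\varphi,\qquad \Box_*\varphi:=\neg\Diamond_*\neg\varphi,\qquad \Diamond_*^{\leq k}\varphi:=\bigvee_{j\leq k}\Diamond_*^j\varphi.\]
For a class $\cX$ of BAOs or frames, $\Log(\cX)$ is the set of formulas valid in it. We write $\ML(\cX)$ for the set of logics of subclasses of $\cX$, which we call the \textit{$\cX$-complete} logics.

\begin{definition}[Relative Degree]
The degree $\deg_\cX^\cY(\bL)$ is the number of logics in $\ML(\cY)$ that are valid in exactly the same members of $\cX$ as $\bL$.\fin
\end{definition}

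\begin{definition}[Shallow Logics]
A logic is \textit{shallow} iff it is axiomatized by a set of formulas of the form $\Box_*^n\bot\to\psi$, where $n$ may vary.\fin
\end{definition}

The logics $\mathbf{K}$ and $\mathbf{KD}$ are shallow. Every shallow logic is valid on all serial frames, so the examples $\mathbf{S5}$, $\mathbf{T}$, $\mathbf{K4}$, and $\mathbf{GL}$ above are not shallow. For $|I|=1$, the shallow logics are exactly the union-splittings, i.e., the joins of splitting logics. Indeed, both are the consistent logics that share their Kripke frames with no other logic, by Theorem \ref{Main} and \citealt{Blok78}, respectively. Our proofs do not use this identification.

\subsection{Notation}

We work in ZFC. All BAOs are nontrivial, with bottom $0$ and top $1$. We regard formulas as terms and an inequality $s\leq t$ as the formula $s\to t$. We write $\wp(W)$ for the powerset of $W$, and a world $w$ also stands for the atom $\{w\}$. A \textit{dead end} is a world without successors. Finally, $\mathbb{D}$ is the complete Boolean algebra of regular open subsets of Cantor space $2^\omega$, and $[s]\in\mathbb{D}$ is the set of sequences extending the finite string $s$.

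\section{From Possibility Frames to Classes of BAOs}\label{Classes}

Besides $\mathcal{C}$, $\mathcal{A}$, and $\mathcal{V}$, we use the class $\mathcal{ALG}$ of all BAOs and the class $\mathcal{T}$ of BAOs in which each $\Diamond_i$ has a \textit{conjugate}. This is a map $\Diamond_i^-$ such that $x\wedge\Diamond_i y=0$ iff $\Diamond_i^-x\wedge y=0$. Juxtaposition denotes intersection. Recall that $\mathcal{T}\subseteq\mathcal{V}$ and $\mathcal{CV}=\mathcal{CT}$. The following fact lets us work with algebras throughout.

\begin{fact}[Frames and BAOs]\label{Frames}
For each column of (\ref{Chain}) other than the second, every frame of the lower class has the same logic as some BAO of the upper class, and conversely. Moreover, the $\mathcal{CV}$-BAOs are, up to isomorphism, the underlying BAOs of full possibility frames \citep[\S~4.4, \S~5]{Hol25}.
\end{fact}

\subsection{Humberstone Frames}

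A \textit{Humberstone frame} (\citealt{Hum81}; \citealt[\S~2.3]{Hol25}) is a nonempty poset $\langle S,\sqsubseteq\rangle$ with relations $R_i$ such that:
\begin{itemize}
\item[(H1)] if $x'\sqsubseteq x$ and $x'R_iy$, then $xR_iy$;
\item[(H2)] if $xR_iy$ and $y'\sqsubseteq y$, then $xR_iy'$;
\item[(H3)] if $xR_iy$, then $\exists x'\sqsubseteq x\;\forall x''\sqsubseteq x'$: $x''R_iy$.
\end{itemize}
It is a full possibility frame. Its underlying BAO consists of the regular open downsets of $S$, with $\Box_iX=\{x\mid R_i(x)\subseteq X\}$ and hence $\Diamond_iX=\{x\mid \forall x'\sqsubseteq x\,\exists y\in X\colon x'R_iy\}$.

\begin{definition}[$\mathcal{H}$-BAOs]
A pair $\langle a,b\rangle$ of nonzero elements of a BAO is an \textit{$i$-rectangle} iff $a\leq\Diamond_ib'$ for every nonzero $b'\leq b$. An \textit{$\mathcal{H}$-BAO} is a $\mathcal{CV}$-BAO in which, whenever $a\wedge\Diamond_ib\neq0$, there is an $i$-rectangle $\langle a',b'\rangle$ with $a'\leq a$ and $b'\leq b$.\fin
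\end{definition}

\begin{proposition}[Algebras of Humberstone Frames]\label{Humb}
Up to isomorphism, the $\mathcal{H}$-BAOs are exactly the underlying BAOs of Humberstone frames.
\end{proposition}

\begin{proof}
In a Humberstone frame, let $\rho(x)$ be the least regular open set containing $x$. Suppose $x\in a\cap\Diamond_ib$. Choose $y\in b$ with $xR_iy$, and then $x'$ as in (H3). Every nonempty regular open $b'\subseteq\rho(y)$ contains some $y'\sqsubseteq y$. By (H2), all refinements of $x'$ see $y'$, so $x'\in\Diamond_ib'$. Thus, $\langle\rho(x'),\rho(y)\rangle$ is an $i$-rectangle below $\langle a,b\rangle$.

Conversely, given an $\mathcal{H}$-BAO, let $S$ be its poset of nonzero elements. Put $xR_iy$ iff $\langle x',y\rangle$ is an $i$-rectangle for some $x'\leq x$. Shrinking either side of a rectangle to a nonzero element gives a rectangle, so (H1)--(H3) hold. By completeness, $b\mapsto\{x\in S\mid x\leq b\}$ is a Boolean isomorphism onto the regular open sets. It preserves $\Box_i$, because $x\wedge\Diamond_i\neg b\neq0$ iff $xR_iy$ for some $y\not\leq b$. Here the forward direction is the definition of $\mathcal{H}$. For the converse, apply the rectangle property to $y\wedge\neg b$.
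\end{proof}

In a $\mathcal{CAV}$-BAO, pairs of atoms supply the required rectangles, so $\mathcal{CAV}=\mathcal{H}\cap\mathcal{A}$.

\begin{definition}[Standard Classes]
The \textit{standard classes} are the intersections of some of $\mathcal{C}$, $\mathcal{A}$, $\mathcal{V}$, $\mathcal{T}$, $\mathcal{H}$, namely
\[\mathcal{ALG},\ \mathcal{C},\ \mathcal{A},\ \mathcal{V},\ \mathcal{T},\ \mathcal{CA},\ \mathcal{AV},\ \mathcal{AT},\ \mathcal{CV},\ \mathcal{H},\ \mathcal{CAV}.\]
We use the same names for any set of operators. Each class contains all finite BAOs.\fin
\end{definition}

\subsection{Relativization and Gluing}

\begin{definition}[Relativization]
For a nonzero element $g$ of a BAO $\bB$, let $\bB|g$ be the Boolean algebra of elements below $g$, with the single operator $x\mapsto g\wedge\Diamond x$.\fin
\end{definition}

\begin{definition}[Gluing]\label{Gluing}
Let $\bG$ be a BAO with one operator, $\langle W,\{R_i\}_{i}\rangle$ a Kripke frame, and $\alpha,\beta\colon W\to\bG$. Assume that $\bG$ is complete or that $\alpha$ and $\beta$ take finitely many values. The \textit{glued algebra} is the Boolean algebra $\bG\times\wp(W)$ with
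\[\Diamond\langle x,X\rangle=\Big\langle \Diamond x\vee\bigvee_{w\in X}\alpha(w),\ R_0^{-1}[X]\cup\{w\mid\beta(w)\wedge x\neq0\}\Big\rangle\]
and $\Diamond_i\langle x,X\rangle=\langle0,R_i^{-1}[X]\rangle$ for $i\neq0$. We identify $x$ with $\langle x,\emptyset\rangle$ and $X$ with $\langle0,X\rangle$, and we write $1_\bG$ for the top of $\bG$. Informally, $\alpha(w)$ sees $w$, and $w$ sees $\beta(w)$.\fin
\end{definition}

\begin{lemma}[Preservation]\label{Pres}
Every standard class is closed under relativization and gluing.
\end{lemma}

\begin{proof}
Both claims are clear for $\mathcal{C}$ and $\mathcal{A}$. Joins in $\bB|g$ are joins in $\bB$, and meeting with $g$ preserves them, so $\mathcal{V}$ passes to $\bB|g$. Conjugates relativize, and a rectangle below $\langle g,g\rangle$ remains a rectangle. So $\mathcal{T}$ and $\mathcal{H}$ pass to $\bB|g$ as well.

Joins in a glued algebra are computed coordinatewise. If $\bG\in\mathcal{V}$, then each of the four summands in the definition of $\Diamond$ preserves existing joins. If $\bG\in\mathcal{T}$, then the conjugates are obtained by using $\Diamond^-$ on $\bG$, reversing each $R_i$, and interchanging $\alpha$ and $\beta$. Finally, let $\bG\in\mathcal{H}$ and $a\wedge\Diamond_ib\neq0$. Then one of the summands meets $a$. Accordingly, below $\langle a,b\rangle$ there is a rectangle of $\bG$, or one of the form $\langle a\wedge\alpha(w),w\rangle$, $\langle w,v\rangle$, or $\langle w,b\wedge\beta(w)\rangle$.
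\end{proof}

\section{Separating the Classes}\label{Separating}

A \textit{pointed} BAO has one operator and a finite list of constants. A \textit{quasi-identity} is a universally quantified implication from finitely many equations to an equation. Over BAOs, each quasi-identity can be put in the form $s=0\Rightarrow t=0$. By taking $1=0$ as the conclusion, we can say that a constant is nonzero or that a finite system of equations has no solution.

\begin{definition}[Exclusion]
A pointed BAO $\bG$ \textit{excludes} $\cX$ iff no $\cX$-BAO, with any choice of constants, satisfies all quasi-identities of $\bG$.\fin
\end{definition}

In each of the following examples, $\bB$ is an arbitrary pointed BAO satisfying the quasi-identities of the algebra under discussion. The sources of the examples are discussed in \S~\ref{Related}.

\begin{example}[An $\mathcal{H}$-BAO Excluding $\mathcal{A}$]\label{G1}
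Give $\mathbb{D}$ the constantly zero operator, which makes it an $\mathcal{H}$-BAO. Glue on the frame of finite binary strings in which $s0$ and $s1$ see $s$, with $\alpha(s)=\beta(s)=[s]$. The result $\bG_1$ is in $\mathcal{H}$. Its constants are $o=1_\mathbb{D}$ and the set $\ell$ of strings ending in $0$. Define
\[\sigma(x)=\neg o\wedge\neg\Diamond(o\wedge\neg x),\qquad \mu(x)=\sigma(x)\wedge\neg\Diamond\sigma(x),\qquad \tau(x)=o\wedge\Diamond(\ell\wedge\Diamond\mu(x)).\]
Let $0\neq x\leq o$. Then $\sigma(x)=\{s\mid[s]\leq x\}$ is nonempty and closed under extension, $\mu(x)$ is the set of its minimal strings, and $\tau(x)=\bigvee\{[s0]\mid s\in\mu(x)\}$. For $s\in\mu(x)$, we have $[s0]\leq\tau(x)$ and $[s1]\leq x\wedge\neg\tau(x)$. Therefore
\begin{equation}\label{Split}
o\neq0,\qquad\text{and}\qquad 0<\tau(x)<x\ \text{ whenever }\ 0\neq x\leq o.
\end{equation}
This is expressed by finitely many quasi-identities, so $\bB$ has no atom below its nonzero element $o$.\fin
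\end{example}

\begin{example}[A $\mathcal{CV}$-BAO Excluding $\mathcal{H}$]
Define $\bG_2$ like $\bG_1$, but with the identity operator on $\mathbb{D}$. The values of $\sigma$, $\mu$, and $\tau$ do not change, so (\ref{Split}) still holds. In addition, $o\wedge\Diamond x=x$ for all $x\leq o$. If $\bB\in\mathcal{H}$, then since $o\wedge\Diamond o\neq0$, there is a rectangle $\langle a,b\rangle$ with $a,b\leq o$. So $a\leq o\wedge\Diamond b'=b'$ for every nonzero $b'\leq b$. Taking $b'=\tau(b)$ and $b'=b\wedge\neg\tau(b)$ gives $a=0$, a contradiction.\fin
\end{example}

\begin{example}[An $\mathcal{AT}$-BAO Excluding $\mathcal{C}$]
Let $\bG_3$ consist of the finite and cofinite subsets of $\omega$, where $m$ sees $n$ iff $|m-n|=1$, with the constant $e=\{0\}$. The operator is its own conjugate. This is a quasi-identity, so $\bB\in\mathcal{V}$. If $\bB$ is complete, let $x=\bigvee_n\Diamond^{2n}e$. The equations $\Diamond^{2n}e\wedge\Diamond^{2m+1}e=0$ and complete additivity give
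\[e\leq x,\qquad\Diamond\Diamond x\leq x,\qquad x\wedge\Diamond x=0.\]
But this system has no solution in $\bG_3$. A solution would contain every even number and hence be cofinite, as would $\Diamond x$.\fin
\end{example}

\begin{example}[An $\mathcal{AV}$-BAO Excluding $\mathcal{T}$]
Add to the frame of $\bG_3$ a world $r$ that sees exactly the even numbers and is seen by nothing. Let $\bG_4$ be the algebra of finite and cofinite subsets of $\omega\cup\{r\}$, with constants $r$ and $e=\{1\}$. Existing joins are unions, so $\bG_4\in\mathcal{AV}$. Put $\delta x=\Diamond x\wedge\neg r$, and call $x$ \textit{odd} iff $r\wedge\Diamond x=0$. In $\bG_4$, and hence in $\bB$:
\begin{itemize}
\item $e$ is odd, and if $x$ is odd, then so is $\delta\delta x$;
\item no odd $x$ satisfies $e\leq x$ and $\delta\delta x\leq x$.
\end{itemize}
The second item holds in $\bG_4$ because such an $x$ would contain all odd numbers and no even ones. If $\bB\in\mathcal{T}$, then $\neg\Diamond^-r$ is the largest odd element, and the two items conflict.\fin
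\end{example}

\begin{example}[A $\mathcal{CA}$-BAO Excluding $\mathcal{V}$]
Let $\bG_5$ be $\wp(\omega\cup\{r\})$, with constant $r$. Put $n\in\Diamond X$ iff $X$ contains a number less than $n$, and $r\in\Diamond X$ iff $X$ is infinite. The term $\nu(x)=x\wedge\neg r\wedge\neg\Diamond x$ selects the least number in $x$, if there is one. So in $\bG_5$ and $\bB$,
\[0\neq r\leq\Diamond\neg r,\qquad \Diamond\nu(x)\leq\neg r,\qquad \nu(x)=0\Rightarrow x\leq r.\]
In $\bB$, the element $\neg r$ is the join of all the $\nu(x)$. For if $u$ is an upper bound of these and $x=\neg r\wedge\neg u$, then $\nu(x)\leq x\wedge u=0$, so $x\leq r$ and hence $x=0$. Complete additivity would now give $r\leq\Diamond\neg r\leq\neg r$, which is impossible.\fin
\end{example}

\begin{proposition}[Separation]\label{Sep}
If $\cX\subsetneq\cY$ are standard classes, then some pointed $\cY$-BAO excludes $\cX$.
\end{proposition}

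\begin{proof}
One of $\mathcal{A}$, $\mathcal{C}$, $\mathcal{V}$, $\mathcal{T}$, $\mathcal{H}$ includes $\cX$ but not $\cY$. Take the first such class in this order.
\begin{itemize}
\item If it is $\mathcal{A}$, then $\cY\supseteq\mathcal{H}$, and we use $\bG_1$.
\item If it is $\mathcal{C}$, then $\cY\supseteq\mathcal{AT}$, and we use $\bG_3$.
\item If it is $\mathcal{V}$, then $\cY\supseteq\mathcal{CA}$, and we use $\bG_5$.
\item If it is $\mathcal{T}$, then $\cY$ is $\mathcal{V}$ or $\mathcal{AV}$, and we use $\bG_4$.
\item If it is $\mathcal{H}$, then $\cY=\mathcal{CV}$, and we use $\bG_2$.\qedhere
\end{itemize}
\end{proof}

\section{The Relative Dichotomy}\label{Dichotomy}

\subsection{Shallow Logics}

This subsection is essentially Blok's analysis of union-splittings. We include proofs because we need several modalities and a countermodel of a particular shape. Given $\bL$, let $\bL^\circ$ be axiomatized by all formulas $\Box_*^n\bot\to\psi$ with $n\in\omega$ and $\psi\in\bL$. Then $\bL^\circ\subseteq\bL$, with equality iff $\bL$ is shallow.

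\begin{lemma}[Points of Finite Height]\label{Height}
In the canonical model of a logic $\mathbf{M}$ over finitely many variables, let $T_n$ be the set of points containing $\Box_*^n\bot$. Then $T_n$ is a finite, cycle-free generated subframe (possibly empty). It validates every $\psi$ such that $\Box_*^n\bot\to\psi\in\mathbf{M}$.
\end{lemma}

\begin{proof}
We have $\emptyset=T_0\subseteq T_1\subseteq\cdots$, and all successors of a point of $T_{n+1}$ lie in $T_n$. A point is determined by the variables it contains and its sets of $R_i$-successors. So each $T_n$ is finite by induction, and every subset of $T_n$ is defined within $T_n$ by a formula. A valuation refuting $\psi$ on $T_n$ would therefore make a substitution instance of $\Box_*^n\bot\to\psi$ false in the canonical model.
\end{proof}

\begin{lemma}[Countermodels]\label{Counter}
Let $\varphi\notin\bL^\circ$ have modal depth $d$. Either $\varphi$ is refuted on a finite frame for $\bL$, or there is a finite frame on a disjoint union $U\cup T$ such that:
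\begin{enumerate}
\item $T$ is a cycle-free generated subframe (possibly empty) that validates $\bL$, and it contains a dead end if the frame consisting of one dead end validates $\bL$;
\item $U$ is a tree, all of whose leaves lie at depth $d$ and are dead ends;
\item under some valuation, $\varphi$ is false at the root of $U$, and this does not depend on what the leaves of $U$ are made to see.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a point $u$ falsifying $\varphi$ in the canonical model of $\bL^\circ$ over the variables of $\varphi$. By Lemma \ref{Height}, each $T_n$ validates $\bL$. Call a point \textit{deep} iff it lies in no $T_n$. If $u$ is not deep, the first alternative holds, so suppose it is.

Every deep point $v$ has a deep successor. For it contains all the formulas $\Diamond_*^{n+1}\top$, so for some $i$ it contains $\Diamond_i\Diamond_*^n\top$ for infinitely many $n$, and hence for all $n$. Then $\{\chi\mid\Box_i\chi\in v\}\cup\{\Diamond_*^n\top\mid n\in\omega\}$ is consistent.

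Build $U$ starting from a copy of $u$. At a copy of $v$ of depth less than $d$, select one deep successor of $v$. Also select, for each subformula $\Box_i\chi$ of $\varphi$ false at $v$, an $R_i$-successor of $v$ falsifying $\chi$. Attach a fresh copy of each selected deep point as a child, and draw an arrow to each other selected point itself, always using the same index as in the canonical model. Let $T=T_n$, where $n\geq1$ is large enough to contain the latter points. If the frame consisting of one dead end validates $\bL$, then the theory of a model on it is a dead end in $T_1$.

Give each copy the valuation of its original. By induction on formulas, a copy at depth $k$ agrees with its original on all subformulas of $\varphi$ of modal depth at most $d-k$. The induction never consults a successor of a leaf.
\end{proof}

\begin{proposition}[Shallow Logics]\label{Shallow}
A shallow logic has the finite model property, and no other logic has the same finite Kripke frames.
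\end{proposition}

\begin{proof}
Let $\bL=\bL^\circ$ and $\varphi\notin\bL$. In the second case of Lemma \ref{Counter}, add a loop at each leaf of $U$. Then every $\Box_*^n\bot$ is false throughout $U$. So the frame validates the axioms of $\bL^\circ$ and refutes $\varphi$.

Now let $\mathbf{M}$ have the same finite frames as $\bL$. The finite model property gives $\mathbf{M}\subseteq\bL$. If an axiom $\Box_*^n\bot\to\psi$ of $\bL$ were not in $\mathbf{M}$, it would fail on the subframe $T_n$ of a canonical model of $\mathbf{M}$. By Lemma \ref{Height}, that is a finite frame for $\mathbf{M}$, a contradiction.
\end{proof}

\subsection{Hiding an Algebra Behind a Countermodel}

For this subsection, fix a logic $\bL$ that is not shallow, and assume it is consistent if $|I|=1$. Fix $\varphi\in\bL\setminus\bL^\circ$. Since no frame for $\bL$ refutes $\varphi$, Lemma \ref{Counter} provides $U$, $T$, and $d$. Fix $m\geq d+1$ with $m\geq|T|$.

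\begin{definition}[The Algebra $\widehat{\bG}$]\label{Hat}
Let $\bG$ be a pointed BAO with constants $c_1,\dots,c_n$. Put $c_0=1_\bG$ and $M=m+n+2$. Add worlds $z_0,\dots,z_M$ to $U\cup T$, with the following arrows:
\begin{enumerate}
\item $z_0R_0w$ for every world $w$, and $z_0R_iz_0$ for every $i\in I$;
\item $z_kR_0z_{k-1}$ for $1\leq k\leq M$;
\item $uR_0z_0$ for every leaf $u$ of $U$.
\end{enumerate}
Let $\widehat{\bG}$ be the result of gluing this frame onto $\bG$, with
\[\alpha(z_0)=\beta(z_0)=1_\bG,\qquad \alpha(z_{m+1+j})=c_j\quad(0\leq j\leq n),\]
and with $\alpha$ and $\beta$ equal to $0$ elsewhere.\fin
\end{definition}

By Lemma \ref{Counter}, $\widehat{\bG}$ refutes $\varphi$. Also, $\widehat{\bG}|1_\bG$ is the algebra $\bG$. Since $z_0$ sees everything and $1_\bG\leq\Diamond z_0$,
\begin{equation}\label{Hub}
x\neq0\quad\text{implies}\quad z_0\leq\Diamond x\ \text{ and }\ 1_\bG\leq\Diamond\Diamond x.
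\end{equation}
The purpose of the path $z_M,\dots,z_1$ is to make the constants definable from \textit{any} element other than $0$ and $1$. This matters because for a serial logic there may be no useful variable-free terms.

\begin{lemma}[Recovering the Constants]\label{Recover}
There are terms $\gamma_0(y),\dots,\gamma_n(y)$, depending only on $m$ and $n$, such that in $\widehat{\bG}$ we have $\gamma_j(y)=0$ for $y\in\{0,1\}$ and $\gamma_j(y)=c_j$ for all other $y$.
\end{lemma}

\begin{proof}
Define $q=\Diamond y\wedge\Diamond\neg y$, $D_k=\Diamond_*^{\leq k}q$, $\zeta_k=D_k\wedge\neg D_{k-1}$, and
\[\gamma_j=\Diamond\zeta_{m+1+j}\wedge\neg\zeta_{m+2+j}\wedge\neg\Diamond\zeta_M.\]
If $y\in\{0,1\}$, then $q=0$ and all of these terms vanish. Otherwise $z_0\leq q$ by (\ref{Hub}). No $z_k$ with $k\geq1$ is below $q$, since it sees only a single atom. Hence $z_l\leq D_k$ iff $l\leq k$.

For $k\geq m$, we have $1_\bG\vee U\leq D_k$, as these parts reach $z_0$ in at most $d+1$ steps. Moreover, $D_k\wedge T$ is the same for all $k\geq m$, since paths from $T$ stay in $T$ and have fewer than $m$ steps. It follows that $\zeta_k=z_k$ for $m<k\leq M$. Finally, $\Diamond z_M=z_0$ and $\Diamond z_{m+1+j}=z_0\vee z_{m+2+j}\vee c_j$.
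\end{proof}

\begin{proposition}[Recovering the Algebra]\label{Implant}
For each $\psi\in\bL$, there are terms $\Gamma_0,\dots,\Gamma_n$ in the variables of $\psi$, depending on $\bG$ only through $n$, such that:
\begin{enumerate}
\item\label{Imp1} under any assignment in $\widehat{\bG}$ with $\psi\neq1$, we have $\Gamma_j=c_j$ for $0\leq j\leq n$;
\item\label{Imp2} if $\bB$ validates $\bL\cap\Log(\widehat{\bG})$, then under any assignment in $\bB$ with $\psi\neq1$, we have $\Gamma_0\neq0$, and $\bB|\Gamma_0$ with the constants $\Gamma_1,\dots,\Gamma_n$ is a pointed BAO satisfying all quasi-identities of $\bG$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $Y$ consist of the variables of $\psi$ and the terms $\Diamond_i1$ for $i\in I$. Put
\[\Gamma_j=\Diamond\Diamond\neg\psi\wedge\bigvee_{y\in Y}\gamma_j(y).\]
For part \ref{Imp1}, by (\ref{Hub}) and Lemma \ref{Recover}, it suffices to show that some $y\in Y$ has a value other than $0$ and $1$. If $|I|\geq2$ and $i\neq0$, then $\Diamond_i1$ contains $z_0$ but not $z_1$, and we are done. Let $|I|=1$, and suppose all members of $Y$ have values in $\{0,1\}$. Then $\Diamond1=1$, so $\{0,1\}$ is a subalgebra refuting $\psi$. Thus, one reflexive point refutes $\bL$. By Makinson's \citeyearpar{Mak71} theorem that each consistent unimodal logic has a one-point frame, one dead end validates $\bL$. But then $T$ contains a dead end, contradicting $\Diamond1=1$.

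For part \ref{Imp2}, let $s$ be a term in the language of $\bG$ whose variables do not occur in $\psi$. Form $s^\Gamma$ by replacing each variable $x$ with $\Gamma_0\wedge x$, the constants $1$ and $c_j$ with $\Gamma_0$ and $\Gamma_j$, and the operations $\neg$ and $\Diamond$ with $\Gamma_0\wedge\neg(\cdot)$ and $\Gamma_0\wedge\Diamond(\cdot)$. Consider the inequalities
\begin{equation}\label{Ineqs}
\neg\psi\leq\Diamond_*^{\leq M+1}\Gamma_0,\qquad \Gamma_j\leq\Gamma_0,\qquad t^\Gamma\leq\Diamond\Diamond s^\Gamma,
\end{equation}
with one of the third kind for each quasi-identity $s=0\Rightarrow t=0$ of $\bG$. In any BAO, their left sides vanish under every assignment with $\psi=1$. In particular, they belong to $\bL$.

To see that they are valid in $\widehat{\bG}$, it remains to consider assignments with $\psi\neq1$. Then $\Gamma_j=c_j$ by part \ref{Imp1}, which gives the second inequality. Since $T$ is a generated subframe validating $\bL$, we have $\neg\psi\leq\neg T$. Also $\neg T\leq\Diamond_*^{\leq M}z_0$ and $z_0\leq\Diamond1_\bG$, which gives the first. For the third, $s^\Gamma$ and $t^\Gamma$ are values of $s$ and $t$ in $\bG$ under a common assignment. If $s^\Gamma=0$, then $t^\Gamma=0$. Otherwise $t^\Gamma\leq1_\bG\leq\Diamond\Diamond s^\Gamma$ by (\ref{Hub}).

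So (\ref{Ineqs}) holds in $\bB$. When $\psi\neq1$, the first inequality gives $\Gamma_0\neq0$. The second puts the constants in $\bB|\Gamma_0$, and the third shows that $s=0\Rightarrow t=0$ holds there.
\end{proof}

\subsection{Degrees of Incompleteness}

We can now assemble the main result.

\begin{theorem}[Relative Dichotomy]\label{Main}
Let $\cX\subsetneq\cY$ be standard classes, and let $\bL$ be a logic, assumed consistent if $|I|=1$. Then
\[\deg_\cX^\cY(\bL)=\begin{cases}1&\text{if $\bL$ is shallow,}\\2^{\aleph_0}&\text{otherwise.}\end{cases}\]
In the second case, there are $2^{\aleph_0}$ pairwise incomparable logics in $\ML(\cY)\setminus\ML(\cX)$ with the same $\cX$-BAOs as $\bL$.
\end{theorem}

\begin{proof}
The shallow case follows from Proposition \ref{Shallow}, since $\cX$ and $\cY$ contain all finite BAOs. Suppose $\bL$ is not shallow. There are at most $2^{\aleph_0}$ logics, so it suffices to prove the last sentence.

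By Proposition \ref{Sep}, choose $\bG\in\cY$ excluding $\cX$. For $J\subseteq\omega$, form $\bG^J$ by gluing onto $\bG$ the frame on $\omega$ in which $k+1$ sees $k$, with $\alpha=\beta=0$. Its constants are those of $\bG$ together with $1_\bG$, $\{0\}$, and $J$. Then $\bG^J$ also excludes $\cX$. For if an $\cX$-BAO satisfied its quasi-identities, then the relativization to the constant $1_\bG$ would be an $\cX$-BAO satisfying those of $\bG$.

Let $\mathbb{A}_J$ be the algebra obtained from $\bG^J$ by Definition \ref{Hat}, let $\cX_\bL$ be the class of $\cX$-BAOs validating $\bL$, and put
\[\bL_J=\Log(\cX_\bL)\cap\Log(\mathbb{A}_J).\]
By Lemma \ref{Pres}, $\mathbb{A}_J\in\cY$, so $\bL_J\in\ML(\cY)$. Every member of $\cX_\bL$ validates $\bL_J$. Conversely, suppose $\bB\in\cX$ validates $\bL_J$, and hence $\bL\cap\Log(\mathbb{A}_J)$. If $\bB$ refuted some $\psi\in\bL$, then by Proposition \ref{Implant}.\ref{Imp2} and Lemma \ref{Pres}, an $\cX$-BAO would satisfy the quasi-identities of $\bG^J$, which is impossible. Thus, $\bL_J$ and $\bL$ have the same $\cX$-BAOs. These all validate $\varphi$, whereas $\mathbb{A}_J$ does not, so $\bL_J\notin\ML(\cX)$.

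Finally, suppose $\bL_{J'}\subseteq\bL_J$. Then $\mathbb{A}_J$ validates $\bL\cap\Log(\mathbb{A}_{J'})$ and refutes $\varphi$. Apply Proposition \ref{Implant} with $\psi=\varphi$. The terms $\Gamma_j$ are the same for $J$ and $J'$. By part \ref{Imp1} for $\bG^J$ and part \ref{Imp2} for $\bG^{J'}$, the pointed BAO $\bG^J$ satisfies all quasi-identities of $\bG^{J'}$. For each $k$, these include $\Diamond^k\{0\}\leq J'$ or $\Diamond^k\{0\}\wedge J'=0$, according as $k\in J'$ or not. Hence $J=J'$.
\end{proof}

The one omitted case is the inconsistent unimodal logic, which has degree $1$ by Makinson's theorem. By Fact \ref{Frames} and Proposition \ref{Humb}, the theorem translates into the language of frames.

\begin{corollary}[Degrees for Possibility Frames]\label{FrameCor}
Let $\mathsf{X}$ precede $\mathsf{Y}$ in the list $\mathsf{K}$, $\mathsf{H}$, $\mathsf{FP}$, \textsf{f-PR}, $\mathsf{PR}$, $\mathsf{P}$. For a consistent unimodal logic $\bL$, the degree $\deg_\mathsf{X}^\mathsf{Y}(\bL)$ is $1$ if $\bL$ is a union-splitting and $2^{\aleph_0}$ otherwise. In particular,
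\[\ML(\mathsf{K})\subsetneq\ML(\mathsf{H})\subsetneq\ML(\mathsf{FP}),\]
and each difference contains continuum many unimodal logics.
\end{corollary}

Since it is decidable whether a formula axiomatizes a union-splitting \citep{Tak25}, these degrees can be computed from a finite axiomatization.

\begin{remark}[Infinitely Many Modalities]\label{Infinite}
For countably infinite $I$, the logic $\mathbf{K}$ has degree $1$ and every other logic has degree $2^{\aleph_0}$. The first claim follows from the finite model property of $\mathbf{K}$. For the second, take $\varphi\in\bL\setminus\mathbf{K}$ and choose the distinguished index $0$ not occurring in $\varphi$. Let $U$ be a finite frame refuting $\varphi$ in which $R_0$ is empty, and let $T=\emptyset$ and $m=1$. In Definition \ref{Hat}, let every world of $U$ see $z_0$ by $R_0$. The proofs then go through with $\Diamond$ for $\Diamond_*$, using in $Y$ just one term $\Diamond_i1$ with $i\neq0$.\fin
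\end{remark}

\subsection{First-Order Correspondence}

The same construction shows that first-order definability does not transfer from Kripke frames to full possibility frames. The first-order language of a possibility frame has symbols for $\sqsubseteq$ and the $R_i$.

\begin{corollary}[Failure of Correspondence]
Let $\varphi$ axiomatize a consistent logic that is not shallow. Then some formula $\theta$ is valid on exactly the same Kripke frames as $\varphi$, although the class of full possibility frames validating $\theta$ is not closed under elementary equivalence. In particular, some unimodal formula defines reflexivity over Kripke frames and has no first-order correspondent over full possibility frames.
\end{corollary}

\begin{proof}
Let $\bL$ be the logic axiomatized by $\varphi$, so $\varphi\notin\bL^\circ$. Apply Proposition \ref{Implant} to $\bG_1$ with $\psi=\varphi$. Let $\theta$ be the conjunction of the inequalities (\ref{Ineqs}), keeping only the finitely many quasi-identities that express (\ref{Split}). Then $\theta\in\bL$, and by the proof of the proposition, every atomic BAO validating $\theta$ validates $\varphi$. So $\theta$ and $\varphi$ have the same Kripke frames.

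Let $\mathcal{F}$ be a full possibility frame with underlying BAO $\widehat{\bG_1}$, so $\mathcal{F}$ validates $\theta$. By \citealt[\S~6.2]{Hol25}, there is a full frame $\mathcal{F}'$, elementarily equivalent to $\mathcal{F}$, with a dense possibility morphism to the filter extension of $\mathcal{F}$. Such morphisms preserve validity. The BAO of the filter extension is the canonical extension of $\widehat{\bG_1}$ \citep[\S~5.8]{Hol25}. It is atomic and refutes $\varphi$, so it refutes $\theta$. Hence $\mathcal{F}'$ refutes $\theta$.
\end{proof}

\section{Transitive and Intuitionistic Logics}\label{Transitive}

With transitive accessibility we cannot travel out to a set of worlds and back, as the term $\tau$ of Example \ref{G1} does. We use a different property of possibilities instead. A Cohen real that selects one world from each of infinitely many pairs meets every infinite set of these worlds in the ground model. No actual selection does so, since it misses its own complement. In this section, $|I|=1$.

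\subsection{A Generic Selection}

\begin{definition}[The Algebra $\bB_J$]
Let $J\subseteq\omega$. Take worlds $a_n,c_n,d_n$ for $n\in\omega$, together with $e_0,e_1,e_2,e_3$ and $r$. Let $R$ be the transitive closure of the following arrows:
\begin{enumerate}
\item $a_n$ sees $a_k$ whenever $n\geq3$ and $k\leq n-2$;
\item $c_n$ sees $a_{n+3}$ and $e_0$, and it sees $e_3$ if $n\in J$;
\item $d_n$ sees $e_1$, $e_3$, and every $c_k$ with $k\geq n$;
\item $r$ sees every other world.
\end{enumerate}
Let $\bB_J$ be the result of gluing this frame onto $\mathbb{D}$ with the zero operator. Writing $o=1_\mathbb{D}$, we set
\[\alpha(a_n)=\alpha(e_0)=\alpha(e_2)=\alpha(e_3)=o,\qquad \alpha(c_{2n+i})=\{\xi\in2^\omega\mid\xi(n)=i\}\quad(i<2),\qquad\beta(r)=o,\]
with $\alpha$ and $\beta$ equal to $0$ elsewhere.

Put $\dn x=x\vee\Diamond x$. Let $\bB_J^+$ be the same Boolean algebra with $\dn$ as its operator. Call $x$ \textit{closed} iff $\dn x=x$, and let $\bH_J$ be the lattice of complements of closed elements.\fin
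\end{definition}

The frame has no infinite paths. It has seven dead ends, namely $a_0,a_1,a_2,e_0,e_1,e_2,e_3$.

\begin{lemma}[The Three Algebras]\label{Three}
$\bB_J$ is an $\mathcal{H}$-BAO validating $\mathbf{GL}$, $\bB_J^+$ is a $\mathcal{CV}$-BAO validating $\mathbf{Grz}$, and $\bH_J$ is a complete bi-Heyting algebra.
\end{lemma}

\begin{proof}
Lemma \ref{Pres} gives $\bB_J\in\mathcal{H}$, so $\dn$ is completely additive too. We have $\Diamond\Diamond x\leq\Diamond x$, because $vRw$ implies $\alpha(v)\leq\alpha(w)$, the world $r$ sees everything else, and nothing sees $r$.

Let $x'=x\wedge\neg\Diamond x$. We claim that $x\leq\dn x'$. A world other than $r$ sees only worlds, so if it lies in $x$, then it is or sees a world of $x'$. The element $x\wedge o\wedge\Diamond x$ is below the join of the $\alpha(w)$ for such worlds $w\leq x$, and hence below $\Diamond x'$. The rest of $x\wedge o$ is below $x'$. Finally, suppose $r\leq x$. Either $x=r=x'$, or $x'\wedge\neg r\neq0$ by what was just shown, in which case $r\leq\Diamond x'$.

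The claim gives $\Diamond x\leq\Diamond(x\wedge\neg\Diamond x)$, which is L\"ob's axiom. Since $\dn(\dn x\wedge\neg x)\leq\Diamond x$, it also gives $x\leq\dn(x\wedge\neg\dn(\dn x\wedge\neg x))$, which is Grzegorczyk's axiom. The fixed points of the completely additive closure operator $\dn$ are closed under all meets and joins. So $\bH_J$ is a complete sublattice of a complete Boolean algebra and satisfies both infinite distributive laws.
\end{proof}

\subsection{No Kripke Frame Has the Generic Selection}

We regard $\bH_J$ as a Heyting algebra. An element of a Heyting algebra is \textit{regular} iff it is a negation. For a poset $P$, let $\Up(P)$ be its Heyting algebra of upsets, which is subdirectly irreducible if $P$ is rooted. In a subdirectly irreducible Heyting algebra, $x\vee y=1$ implies $x=1$ or $y=1$.

We use two forms of J\'onsson's \citeyearpar{Jon67} lemma for Heyting algebras. A subdirectly irreducible member of the variety generated by $\bH$ is a homomorphic image of a subalgebra of an ultrapower of $\bH$. A subdirectly irreducible member of the join of two varieties belongs to one of them.

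\begin{lemma}[Regular Elements]\label{Regular}
The algebra $\bH_J$ is subdirectly irreducible and has exactly $2^7$ regular elements. Let $\mathbb{Q}$ be a subdirectly irreducible member of the variety it generates, with at least $2^7$ regular elements. Then $\mathbb{Q}$ embeds into an ultrapower of $\bH_J$, by a map taking the regular elements of $\mathbb{Q}$ onto those of $\bH_J$.
\end{lemma}

\begin{proof}
Let $F$ be the set of dead ends, so $\dn F=1$. The regular elements are the complements of the elements $\dn u$ for $u\in\bH_J$. For such $u$, we have $\dn(F\wedge\neg u)\leq\neg u$, so $u\leq\dn(F\wedge u)$ and $\dn u=\dn(F\wedge u)$. Every subset of $F$ belongs to $\bH_J$, and distinct subsets have distinct closures. So there are $2^7$ regular elements.

Every nonzero closed element contains $r$, and $\dn e_1\wedge\dn e_2=r$. Hence $\bH_J$ has a second largest element, namely $u_1\vee u_2$, where $u_i$ is the regular element complementary to $\dn e_i$.

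Let $h\colon\mathbb{S}\to\mathbb{Q}$ be a surjection from a subalgebra of an ultrapower. The ultrapower has the same regular elements as $\bH_J$ and the same second largest element. Each regular element of $\mathbb{Q}$ is the image of a regular element of $\mathbb{S}$. By counting, $\mathbb{S}$ contains all $2^7$ regular elements, and $h$ is injective on them. If $h$ were not injective, it would send some element other than $1$ to $1$, so $h(u_1\vee u_2)=1$. Then $h(u_1)=1$ or $h(u_2)=1$, contradicting injectivity on regular elements. So $h$ is an isomorphism.
\end{proof}

It is now convenient to pass to complements. This turns $\bH_J$ into the lattice of closed elements and $\Up(P)$ into the lattice $\Dn(P)$ of downsets. In both cases, implication becomes the operation $x\ominus y=\dn(x\wedge\neg y)$. The \textit{parameters} will be the elements $\dn w$ for dead ends $w$. They correspond to regular elements.

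The following closed elements are given by terms in the parameters:
\begin{align*}
D&=\dn e_1\wedge\dn a_0=\{d_n\mid n\in\omega\}\vee r, & O&=\dn e_2\wedge\dn a_0=o\vee r,\\
N&=D\vee O, & E&=\dn e_0\wedge\dn a_0=\{c_n\mid n\in\omega\}\vee N.
\end{align*}
So are all the $\dn a_n$ and $\dn c_n$. Indeed, put $M_n=\{n\}\cup\{k\mid k\geq\max(n+2,3)\}$. Then
\[\dn a_n=\{a_k\mid k\in M_n\}\vee\{c_k\mid k+3\in M_n\}\vee N,\]
and $(M_n\cap M_{n+1})\setminus M_{n+2}=\{n+3\}$. Therefore
\begin{equation}\label{Ladder}
\dn a_{n+3}=(\dn a_n\wedge\dn a_{n+1})\ominus\dn a_{n+2},\qquad \dn c_n=(E\wedge\dn a_n\wedge\dn a_{n+1})\ominus\dn a_{n+2}.
\end{equation}
Write $C_n$ for the term defining $\dn c_n$. Its value is $c_n\vee\{d_k\mid k\leq n\}\vee\alpha(c_n)\vee r$.

\begin{lemma}[Genericity]\label{Generic}
If $P$ is a rooted poset and $\Up(P)$ validates the superintuitionistic logic of $\bH_J$, then $\Up(P)$ has fewer than $2^7$ regular elements.
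\end{lemma}

\begin{proof}
The closed elements of $\bB_J$ satisfy the following universal sentences:
\begin{itemize}
\item[(a)] $0\neq C_n\leq E$ and $C_n\ominus N=C_n$;
\item[(b)] $C_n\wedge C_k\leq N$ and $C_n\wedge D\leq C_k$, whenever $n<k$;
\item[(c)] $O\not\leq D$ and $C_{2n}\wedge C_{2n+1}\wedge O\leq D$;
\item[(d)] for all $x,y\leq E$, if $x=x\ominus N\neq0$, $y=y\ominus N$, $x\wedge y\leq N$, and $x\wedge D=y\wedge D$, then $O\leq x$.
\end{itemize}
The first three can be read off from the value of $C_n$. The hypotheses of (d) imply $x=\dn\{c_n\mid n\in Z\}$ and $y=\dn\{c_n\mid n\in Z'\}$, with $Z$ nonempty and disjoint from $Z'$. Now $d_k\leq x$ iff $k\leq n$ for some $n\in Z$, and similarly for $y$. If $Z$ were finite, then $x\wedge D=y\wedge D$ would give $\max Z=\max Z'$. So $Z$ is infinite. The union of the sets $\alpha(c_n)$ for $n\in Z$ is then dense in $2^\omega$, so their join is $o$. Hence $O\leq x$.

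Suppose $\Up(P)$ has at least $2^7$ regular elements. By Lemma \ref{Regular}, the parameters can be interpreted in $\Dn(P)$ so that (a)--(d) hold there. By (c), there is a point $p\in O\setminus D$, and it lies outside $C_n$ for infinitely many $n$. Choose two disjoint infinite sets $Z,Z'$ of such $n$, and form the downsets
\[x=\bigcup_{n\in Z}C_n,\qquad y=\bigcup_{n\in Z'}C_n.\]
The operation $(\cdot)\ominus N$ preserves unions. So (a) gives $x,y\subseteq E$, $x=x\ominus N\neq\emptyset$, and $y=y\ominus N$. Since $Z$ and $Z'$ are disjoint and unbounded, (b) gives $x\cap y\subseteq N$ and $x\cap D=y\cap D$. By (d), $p\in x$, contrary to the choice of $Z$.
\end{proof}

\begin{theorem}[Transitive Logics Beyond Kripke Frames]\label{TransMain}
In each of the following cases, there are continuum many Kripke-incomplete logics, all having the same Kripke frames:
\begin{enumerate}
\item extensions of $\mathbf{GL}$ that are complete for Humberstone frames;
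\item extensions of $\mathbf{Grz}$ that are complete for full possibility frames;
\item superintuitionistic logics that are complete for complete bi-Heyting algebras.
\end{enumerate}
\end{theorem}

\begin{proof}
In the three cases, let $\mathbb{A}_J$ be $\bB_J$, $\bB_J^+$, and $\bH_J$, respectively. Let $\mathsf{N}$ be the class of rooted Kripke frames $P$ for $\mathbf{GL}$, $\mathbf{Grz}$, or intuitionistic logic, respectively, such that $\Up(P)$ has fewer than $2^7$ regular elements. For $\mathbf{GL}$, upsets are taken in the reflexive closure. Put $\bL_J=\Log(\mathsf{N})\cap\Log(\mathbb{A}_J)$. By Lemma \ref{Three}, this logic has the required completeness property.

The \textit{intuitionistic fragment} of $\bL_J$ is $\bL_J$ itself in case 3. In cases 1 and 2, it is the set of formulas whose G\"odel translation, with $\chi\wedge\Box\chi$ for necessity, belongs to $\bL_J$. In all cases it equals $\bL'\cap\Log(\bH_J)$, where $\bL'$ is the logic of $\{\Up(P)\mid P\in\mathsf{N}\}$. Consider
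\[\pi=\bigvee_{1\leq i<j\leq2^7}(\neg p_i\leftrightarrow\neg p_j).\]
A subdirectly irreducible Heyting algebra validates $\pi$ iff it has fewer than $2^7$ regular elements. So $\pi\in\bL'$, while $\bH_J$ refutes $\pi$.

Let $P$ be a rooted Kripke frame for $\bL_J$. By J\'onsson's lemma, $\Up(P)$ validates $\bL'$ or $\Log(\bH_J)$. Using $\pi$ in the first case and Lemma \ref{Generic} in the second, we get $P\in\mathsf{N}$. Thus, the rooted frames of $\bL_J$ are exactly those in $\mathsf{N}$, whatever $J$ is. They validate $\pi$ (or its translation), which is not in $\bL_J$. So $\bL_J$ is Kripke incomplete.

Finally, suppose $\bL_J=\bL_{J'}$. Then $\bH_J$ validates $\bL'\cap\Log(\bH_{J'})$ and refutes $\pi$, so it lies in the variety generated by $\bH_{J'}$. By Lemma \ref{Regular}, it embeds into an ultrapower of $\bH_{J'}$, inducing a bijection between the regular elements. Now $n\in J$ iff $C_n\leq\dn e_3$, and by (\ref{Ladder}) this is a quantifier-free statement about regular elements of $\bH_J$. Hence $J$ is determined by $J'$ and the bijection. So the map $J\mapsto\bL_J$ is finite-to-one, and its range has size $2^{\aleph_0}$.
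\end{proof}

\section{Conclusion}\label{Conclusion}

Every step in the hierarchy from Kripke frames to arbitrary possibility frames separates continuum many logics, and it does so at every logic where Blok's theorem leaves room. The step from worlds to possibilities remains visible even in intuitionistic logic.

\subsection{Related Work}\label{Related}

\noindent\textit{Degrees of Incompleteness}. Degrees were introduced by Fine \citeyearpar{Fine74}. For $|I|=1$ and $\cY=\mathcal{ALG}$, Theorem \ref{Main} is due to Blok \citeyearpar{Blok78} for $\cX=\mathcal{CAV}$, Chagrova \citeyearpar{Cha98} for $\mathcal{CA}$, Zakharyaschev et al.\ \citeyearpar{ZWC01} for $\mathcal{T}$, Litak \citeyearpar{Lit08} for $\mathcal{C}$ and $\mathcal{AV}$, and Holliday and Litak \citeyearpar{HL19} for $\mathcal{V}$. The plan of attaching an incomplete structure to a finite countermodel, beyond the modal depth of the formula, and then intersecting logics comes from this tradition (see \citealt[\S~10.5]{CZ97}). What \S~\ref{Dichotomy} adds is that the attached algebra may be arbitrary, keeps its properties, and is recoverable from any refutation.

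\medskip
\noindent\textit{Separating Examples}. The classes built from $\mathcal{C}$, $\mathcal{A}$, $\mathcal{V}$, and $\mathcal{T}$ were systematically compared by Litak \citeyearpar{Lit05}. Using a splitting term to exclude atoms goes back to Venema \citeyearpar{Ven03}. Our $\bG_1$ is a tree version of the $\mathcal{CV}$ example in \citealt{Lit05} and \citealt[\S~2.5]{Hol25}. The algebras $\bG_3$ and $\bG_4$ are in the style of Thomason's \citeyearpar{Tho72} use of finite and cofinite sets. The argument for $\bG_5$ is that of Holliday and Litak \citeyearpar{HL19} for the logic of \citealt{vB79}.

\medskip
\noindent\textit{Transitive Logics}. The ladder of worlds $a_n$, with an antichain and a sequence of points seeing its tails, is adapted from the frame of \citealt{Fine74} and \citealt{She77}. Their logics do not give Theorem \ref{TransMain}: Fine's is incomplete for all complete BAOs \citep{Lit04}, and Shehtman's is incomplete for complete bi-Heyting algebras \citep{Mas23}. Kripke-incomplete logics with topological semantics are known (see \citealt{She05}), but topological closure need not be completely additive. We know of no earlier Kripke-incomplete logic that is complete for transitive $\mathcal{CV}$-BAOs or for complete bi-Heyting algebras.

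\subsection{Open Problems}

Theorem \ref{TransMain} exhibits one logic of relative degree $2^{\aleph_0}$ in each of three lattices. It does not say which other degrees occur.

\begin{problem}
Determine the degrees of Kripke-incompleteness relative to full possibility frames within the extensions of $\mathbf{K4}$ or $\mathbf{S4}$, and relative to complete bi-Heyting algebras within the superintuitionistic logics.
\end{problem}

Our logics are defined semantically, and we have not located them exactly in the lattice of logics.

\begin{problem}
Can a logic in $\ML(\mathsf{FP})\setminus\ML(\mathsf{K})$ be finitely axiomatizable? When $\bL$ is Kripke complete, can the logics $\bL_J$ of Theorem \ref{Main} be chosen to be immediate predecessors of $\bL$?
\end{problem}

\end{document}
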